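\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[colorlinks=false]{hyperref}

\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\numberwithin{equation}{section}

\def\C{{\mathbb C}}
\def\bS{{\mathbb S}}
\def\cA{{\mathcal A}}
\def\cG{{\mathcal G}}
\def\cH{{\mathcal H}}
\def\cL{{\mathcal L}}
\def\cM{{\mathcal M}}
\def\cN{{\mathcal N}}
\def\cO{{\mathcal O}}
\def\cR{{\mathcal R}}
\def\cW{{\mathcal W}}
\def\gh{{\mathfrak h}}
\def\gi{{\mathfrak i}}
\def\gp{{\mathfrak p}}
\def\gq{{\mathfrak q}}
\def\sE{{\mathsf E}}
\def\Och{\Omega^{\text{ch}}_X}
\def\bra{\langle}
\def\ket{\rangle}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\ch}{ch}

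\begin{document}
\pagestyle{plain}

\title{The cohomology of chiral de Rham complexes on hyperk\"ahler manifolds of $K3^{[n]}$ type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract} We determine the first cohomology of the chiral de Rham complex on every manifold of $K3^{[n]}$ type with $n\geq 2$, and show that it is generated over the $\cN=4$ superconformal algebra by Hodge cohomology. For fourfolds this gives the cohomology in all degrees and all conformal weights.
\end{abstract}
\maketitle

\section{Introduction}
Malikov, Schechtman and Vaintrob \cite{MSV} attached to every complex manifold $X$ a sheaf of vertex superalgebras $\Och$, the chiral de Rham complex. When $X$ is a compact Calabi-Yau manifold, the vertex algebra $H^*(X,\Och)$ has the elliptic genus as its Euler characteristic \cite{BL}, and it is regarded as the large volume limit of the half-twisted sigma model \cite{Ka}. If $X$ is hyperk\"ahler of dimension $2n$, each $H^i(X,\Och)$ is a module over the $\cN=4$ superconformal algebra $\cA$ of central charge $6n$ \cite{BHS}, and it has a filtration whose associated graded module is unitary \cite{S1}. Two kinds of irreducible modules occur. The \emph{massless} modules $\cM_0=\cA,\cM_1,\dots,\cM_n$ are generated in weight zero, and their multiplicities are given by the Hodge numbers. The \emph{massive} modules begin in positive weight, and the elliptic genus records only the alternating sum of their multiplicities over $i$.

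The group $H^0$ was computed for all compact Ricci-flat K\"ahler manifolds by Song \cite{S2} and by Linshaw and Song \cite{LS}. For holonomy $Sp(n)$ it is $\cA$. On a K3 surface, duality and the elliptic genus then determine $H^1$, which contains infinitely many massive modules, with the multiplicities of Mathieu moonshine \cite{S1,W}. In higher dimensions these data no longer suffice. To our knowledge, no group $H^i(X,\Och)$ with $0<i<\dim X$ has been determined in all weights for an irreducible Ricci-flat K\"ahler manifold of dimension greater than two.

Let $X$ be a manifold of $K3^{[n]}$ type, that is, a K\"ahler deformation of the Hilbert scheme of $n$ points on a K3 surface. We prove in Theorem \ref{thm:main} that for $n\geq 2$ there are no massive modules in $H^1$ at all:
$$H^1(X,\Och)\cong H^{2n-1}(X,\Och)\cong\begin{cases}\cM_1^{\oplus 21}, & n=2,\\ \cM_1^{\oplus 21}\oplus\cM_3, & n\geq 3.\end{cases}$$
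For $n=2$ it follows that every massive module lies in the middle cohomology. We obtain the graded dimensions of all five cohomology groups, and a closed formula for Wendland's chiral Hodge-elliptic genus (Theorem \ref{thm:four}). This is a geometric counterpart, valid in all weights, of the ``R-charge concentration'' of BPS states which Chang and Zhang observed up to weight $4$ in deformed symmetric orbifolds of a torus \cite{CZ}. We do not determine the groups $H^i$ with $2\leq i\leq 2n-2$ when $n\geq 3$, nor the products of classes of positive degree.

The proof has two parts. The geometric part computes $H^1$ of every irreducible tensor bundle on $X$. It vanishes except for the tangent bundle, the primitive $3$-forms, and the third symmetric power of the tangent bundle, where it is spanned by the Atiyah class. For $n=2$, the vanishing of $H^1(X,\End T_X)$ is due to Gavran \cite{Ga}. The algebraic part replaces the invariant theory of arc spaces used in \cite{LS} by an estimate. A massive module contains vectors of very low conformal weight relative to an auxiliary charge, and restriction to a single arc shows that no cohomology class can be so low. In degree zero, this also gives another proof of the symplectic case of \cite{LS}.

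The paper is organized as follows. Section \ref{sec:free} recalls the $\beta\gamma-bc$ system and constructs these vectors. Section \ref{sec:ham} proves the estimate, as a statement about the Hamiltonian series of Lie algebras of Cartan type. Section \ref{sec:hilb} treats tensor bundles on Hilbert schemes. In Section \ref{sec:cdr} we combine these results and compute the cohomology of the chiral de Rham complex.

\section{$\beta\gamma-bc$ system and the $\cN=4$ algebra}\label{sec:free}
\subsection{Notation}
Let $(V,\omega)$ be a symplectic vector space of dimension $2n\geq 4$. We identify $V$ with its dual and write $Sp=Sp(V)$. For a partition $\lambda$, let $V_\lambda$ be the irreducible $Sp$-module of highest weight $\lambda$. Let $\Pi:\bS_\lambda V\to V_\lambda$ be the projection from the Schur module which kills the multiples of $\omega$. Products of vectors in $V_\lambda$ and $V_\mu$ are Cartan products, with values in $V_{\lambda+\mu}$. The ring $\bigoplus_\lambda V_\lambda$ is factorial, and the nonzero vectors of the fundamental modules are prime. A \emph{plane} is a two-dimensional symplectic subspace $W\subset V$, and $\omega_W$ denotes the generator of $\wedge^2W$ given by $\omega$.

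\subsection{Free fields}
As in \cite{LS}, let $\cW$ be the $\beta\gamma-bc$ system of $V$. Using $\omega$, we label its generators $\beta^\ell,\gamma^\ell,b^\ell,c^\ell$ by $\ell\in V$. Let $\cW_+$ be the subalgebra generated by $\beta^\ell,\partial\gamma^\ell,b^\ell,c^\ell$. As an $Sp$-module, it is the free supercommutative algebra $SW$ on these fields and their derivatives. It contains the simple $\cN=4$ algebra $\cA$, which is generated by a Virasoro field $T$, by $\mathfrak{sl}_2$-currents $J,J^\pm$ of level $n$, and by four supercurrents.

We use three gradings: $\Delta=T_0$, $J=J_0$, and the number $N$ of $\partial\gamma$'s minus the number of $\beta$'s. The values of $(\Delta,J,N)$ on $\beta,\partial\gamma,b,c$ are
$$(1,0,-1),\qquad (1,0,1),\qquad (\tfrac12,-1,0),\qquad (\tfrac12,1,0).$$
The \emph{weight} is $\Delta-J/2$. This is the usual conformal weight of the chiral de Rham complex. The fields $T,J,J^\pm$ have $N=0$. Two of the supercurrents, which we call $G^\pm$, have $N=1$ and $J=\pm1$, and all their modes anticommute. The other two have $N=-1$.

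Fix a quaternionic structure $\ell\mapsto\bar\ell$ on $V$. Then $\cW_+$ is a unitary $\cA$-module for the Hermitian form with $(\beta^\ell_m)^*=(\partial\gamma^{\bar\ell})_{-m}$ and $(b^\ell_r)^*=c^{\bar\ell}_{-r}$ \cite{S1}. The group $SL_2$ acts on $\cW_+$ by automorphisms which fix $b,c$ and make $(\partial\gamma^\ell,\beta^\ell)$ a doublet. We call it the \emph{outer} $SL_2$. Its Cartan element is $N$, its raising operator is $e:\beta^\ell\mapsto\partial\gamma^\ell$, and its Weyl element is $\mathsf w:\beta^\ell\mapsto\partial\gamma^\ell\mapsto-\beta^\ell$. It fixes $T,J,J^\pm$ and preserves the span of the supercurrents.

Let $\tilde\gamma^\ell(z)$ be $\gamma^\ell(z)$ with the constant mode removed. Define a linear map $F:\Sym^3V\to\End\cW_+$ by
$$F(\ell^3)=3\Res_z\big(\tilde\gamma^\ell(z)^2\beta^\ell(z)+2\tilde\gamma^\ell(z)c^\ell(z)b^\ell(z)\big).$$

\begin{lemma}\label{lem:F} We have $[N,F(h)]=F(h)$, $[e,F(h)]=0$ and $F(h)^*=\mathsf wF(\bar h)\mathsf w^{-1}$.
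\end{lemma}
\begin{proof} The first identity is clear, and $[e,F(\ell^3)]=\Res_z\partial(\tilde\gamma^\ell)^3=0$. The third follows from
$$(\beta^\ell_m)^*=\mathsf w\beta^{\bar\ell}_{-m}\mathsf w^{-1},\quad (\tilde\gamma^\ell_m)^*=-\mathsf w\tilde\gamma^{\bar\ell}_{-m}\mathsf w^{-1},\quad (c^\ell b^\ell)_m^*=-(c^{\bar\ell}b^{\bar\ell})_{-m}.\qedhere$$
\end{proof}

\subsection{Unitary modules}
A vector in an $\cA$-module is \emph{primary} if it is killed by all positive modes and by $J^+_0$. A unitary module with finite-dimensional $\Delta$-eigenspaces is a direct sum of irreducible modules generated by primary vectors. Such a vector has $J=k$ with $0\leq k\leq n$, and has nonnegative weight \cite{ET}. If its weight is zero, it generates the massless module $\cM_k$. Otherwise it is called \emph{massive}, and it generates a module with no vectors of weight zero.

We call a pair $(\Delta,N)$ \emph{extremal} if
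\begin{equation}\label{eq:extremal} N\geq 1\quad\text{and}\quad \Delta<\tfrac14(N+1)^2.\end{equation}

\begin{lemma}\label{lem:extremal} Let $M$ be a unitary $\cA$-module with a compatible grading by $N$. If $M$ contains a massive primary vector with $N\geq 0$, then it contains a nonzero vector with extremal $(\Delta,N)$.
\end{lemma}
\begin{proof} Let $v_0$ be the primary vector, with gradings $(\Delta_0,k,N_0)$. Normalize $G^\pm$ so that
$$\{(G^\pm_{-r})^*,G^\pm_{-r}\}=2T_0\mp2rJ_0+2n(r^2-\tfrac14).$$
Put $v_{j+1}=G^-_{-r}G^+_{-r}v_j$, where $r=j+\frac12$. By induction, $v_j$ is killed by $J^+_0$, by the positive modes of $T,J,J^\pm$, by $G^\pm_s$ for $s>-r$, and by $(G^\pm_{-s})^*$ for $s\geq r$. It has gradings $(\Delta_0+j^2,k,N_0+2j)$. For $u=G^+_{-r}v_j$ we get
$$\|u\|^2=\big(2\Delta_0-k+2j(n-k)+2(n+1)j^2\big)\|v_j\|^2,$$
and the factor is positive because $v_0$ is massive. The vector $(G^-_{-r})^*u$ is a multiple of $J^+_0v_j=0$. Hence $\|v_{j+1}\|^2/\|u\|^2$ is the eigenvalue of $2T_0+2rJ_0+2n(r^2-\frac14)$ on $u$, which is positive. So all $v_j$ are nonzero, and \eqref{eq:extremal} holds for large $j$.
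\end{proof}

\section{The Hamiltonian series and its action on arcs}\label{sec:ham}
\subsection{Generators and relations}
Let $\gh=\bigoplus_{j\geq0}\gh_j$, where $\gh_j=\Sym^{j+2}V$, with the Poisson bracket. This is the part of the Hamiltonian series which fixes the origin. Let $\cG$ be the corresponding group of formal symplectomorphisms. The subalgebra $\gh_+=\bigoplus_{j>0}\gh_j$ is generated by $\gh_1$, and the same holds for the algebra $\gh_+(W)$ of a plane. We have
\begin{equation}\label{eq:R}
\begin{split}
\wedge^2\gh_1&=V_{(4)}\oplus V_{(2,2)}\oplus\cR,\\
\cR&=V_{(5,1)}\oplus V_{(3,3)}\oplus V_{(1,1)}\oplus\C,
\end{split}
\end{equation}
and the bracket is the projection to $V_{(4)}=\gh_2$. Defining relations for such algebras are discussed in \cite{LP}. We include a proof of the statement we need.

\begin{lemma}\label{lem:H2} The part of $H_2(\gh_+)$ in degrees $d\geq3$ is at most one copy of $V$, in degree $3$. For each plane $W$, its subspace $W$ comes from $H_2(\gh_+(W))$.
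\end{lemma}
\begin{proof} Let $c\neq0$ be a $2$-cocycle of degree $d\geq3$ which is a highest weight vector. Since $\gh_1$ generates, the cocycle identity shows that $c$ is nonzero on $\Sym^{d+1}V\otimes\Sym^3V$. Its generating function $c(e^u,e^v)$, in which we keep the terms of degree at least $3$ in each of $u,v\in V$, has the form
$$\bra u,v\ket^i\,C(u,v).$$
Here $\bra\,,\ket=\omega$, and $C$ depends only on two Poisson-commuting coordinates of $u$ and $v$. As $\{e^u,e^v\}=\bra u,v\ket e^{u+v}$, the cocycle identity says that
$$\sum_{\text{cyclic}}\bra u,v\ket\,\bra u+v,w\ket^i\,C(u+v,w)$$
has no terms of tridegree $\geq(3,3,3)$. Because $n\geq2$, the three pairings among $u,v,w$ and their six coordinates are algebraically independent. We take the coefficient of $\bra u,v\ket\bra v,w\ket^i$.

If $i=0$, then $C(u+v,w)$ has no terms of tridegree $\geq(2,2,3)$. So $c$ vanishes on $\Sym^{d+1}V\otimes\Sym^3V$, a contradiction.

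If $i=1$, then $C(u+v,w)=C(v+w,u)$ in tridegrees $\geq(2,1,2)$. Thus $C$ is the generating function of a symmetric form $c'$ with $c'(fg,h)=c'(f,gh)$ whenever $\deg f,\deg h\geq2$. Its total degree is $d+2\geq5$, so $c'(f,h)$ depends only on $fh$. Then $c$ is a coboundary.

If $i\geq2$, then $C(u,w)$ has degree at most $1$ in $u$, so $d+1\leq i+1$. Also $i\leq3$. Hence $d=i=3$, and $c$ is the triple contraction $\Sym^4V\otimes\Sym^3V\to V$. It is nonzero on the summand $W$ of $\Sym^4W\otimes\Sym^3W$, and this summand consists of cycles.
\end{proof}

Fix $x,p\in V$ with $\bra x,p\ket=1$, and let $V'=\{x,p\}^\perp$. Let $\wt$ be the grading of $Sp$-modules for which $x$, $V'$, $p$ have degrees $1,0,-1$. Its maximum on $V_\lambda$ is $\lambda_1$.

\begin{lemma}\label{lem:local} Let $\lambda$ be $(1)$, $(2,2)$, or, if $n\geq3$, $(1,1,1)$. Let $Q=\bigoplus_{j\geq0}Q_j$ be a graded $\gh$-module generated by $Q_0=V_\lambda$. Suppose that
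\begin{equation}\label{eq:local}\Sym^3W\cdot\Pi(\bS_\lambda W^\perp)=0\quad\text{for every plane }W.\end{equation}
Then $\wt\leq j+\lambda_1$ on $Q_j$.
\end{lemma}
\begin{proof} If $x\in W$, then $x^k\in\gh_+(W)$ kills $\Pi(\bS_\lambda W^\perp)$ for all $k\geq3$. As $W$ varies, these spaces span $\Pi(\bS_\lambda x^\perp)$. The latter contains all vectors with $\wt\geq\lambda_1-1$. Indeed, a monomial with $\wt\geq\lambda_1-1$ which involves $p$ does so through a single factor $x\wedge p$, and modulo $\omega$ this factor lies in $\wedge^2V'$.

Let $v\in Q_0$ be a nonzero vector with $\wt=\lambda_1$, and let $y\in V'$. Then $x^k$ kills $v$ and $(py)\cdot v$. Applying $py\in\gh_0$ to $x^k\cdot v=0$ gives $(x^{k-1}y)\cdot v=0$. Also $x^2$ and $xy$ kill $v$. All other monomials in $\gh_j$ have $\wt\leq j$, so the lemma follows from the PBW theorem.
\end{proof}

Let $\gq$ be the Lie algebra generated by $\gh_1$ with the relations $\cR$, and let $\gi$ be the kernel of $\gq\to\gh_+$. Then $\gi^{ab}=\gi/[\gi,\gi]$ is a graded $\gh$-module.

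\begin{lemma}\label{lem:ideal} We have $\wt\leq j$ on $\gi^{ab}_j$.
\end{lemma}
\begin{proof} Let $Q'$ be the submodule generated by $\gi_2=V_{(2,2)}$. By Hopf's formula and Lemma \ref{lem:H2}, $\gi^{ab}/Q'$ is zero or is generated by a copy of $V$ in degree $3$. It suffices to check \eqref{eq:local} for $Q'$ and for $\gi^{ab}/Q'$.

Let $\gq(W)$ be the subalgebra generated by $\Sym^3W$. If $W\perp W'$, all contractions vanish on $\Sym^3W\wedge\Sym^3W'$, so this space lies in $V_{(5,1)}\oplus V_{(3,3)}\subset\cR$. Hence $\gq(W)$ and $\gq(W')$ commute.

The invariants $\omega_{W'}^3\in\wedge^2\Sym^3W'$ span $\bS_{(3,3)}V\supset V_{(2,2)}$ as $W'$ varies. So the image of $\omega_{W'}^3$ in $V_{(2,2)}$ is a nonzero multiple of $\Pi(\omega_{W'}^2)$, which spans the invariants of the stabilizer of $W'$. Thus $\gq(W')$ contains $\Pi(\omega_{W'}^2)$. By Lemma \ref{lem:H2}, it also contains representatives of $W'\subset V$. As $W'$ runs over the planes in $W^\perp$, these elements span $\Pi(\bS_{(2,2)}W^\perp)$ and $W^\perp$.
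\end{proof}

\subsection{Restriction to an arc}
Regard $SW$ as the algebra of polynomial functions of a formal arc $\gamma(t)$ with $\gamma(0)=0$ and of three vector fields $\beta,b,c$ along it, the last two odd. The group $\cG$ acts by change of coordinates. The elements of $\gh_j$ preserve $\Delta$ and raise $N$ by $j$. Following \cite[\S4]{LS}, we also grade $SW\cong\cW_+$ by twice the number of $\gamma$'s plus the number of $c$'s. For this grading,
\begin{equation}\label{eq:leading}F(h)=(\text{action of }h\text{ on }SW)+(\text{terms of lower degree}).\end{equation}

The arcs with $\dot\gamma(0)\neq0$ form one $\cG$-orbit. It contains the arc $\gamma_0$ on which $x=t$ and on which $p$ and $V'$ vanish. The stabilizer of $\gamma_0$ has Lie algebra $\mathfrak k=\gh\cap(p,V')^2$, and $\wt\leq j$ on $\mathfrak k\cap\gh_j$.

\begin{lemma}\label{lem:slice} Let $(\Delta,N)$ be extremal, and let $j\geq0$. If $f\in SW[\Delta,N+j]$ has $\wt\leq j+1$, then $f$ vanishes when $\gamma=\gamma_0$.
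\end{lemma}
\begin{proof} Otherwise $f$ contains a monomial whose only $\gamma$-factor is $(\partial\gamma^x)^d$. Suppose that this monomial has $d'$ factors derived from $\beta$, and $\mu$ factors derived from $b^p$ and $c^p$. Then $d-d'=N+j$ and $j+1\geq\wt\geq d-d'-\mu$. So $\mu\geq N-1$. The $\mu$ fermions are distinct members of two sequences with $\Delta=\frac12,\frac32,\dots$, so they contribute at least $\mu^2/4$ to $\Delta$. Therefore $\Delta\geq N+\frac14(N-1)^2$, contrary to \eqref{eq:extremal}.
\end{proof}

\begin{prop}\label{prop:arc} Let $(\Delta,N)$ be extremal.
\begin{enumerate}
\item Let $Q=\bigoplus_{j\geq0}Q_j$ be a graded $\gh$-module with $\wt\leq j+1$ on $Q_j$. Every $\gh$-map $Q\to SW$ which takes each $Q_j$ to $SW[\Delta,N+j]$ is zero.
\item Let $m:\gh_1\to SW[\Delta,N]$ be an $Sp$-map such that
$$h\wedge h'\mapsto h\cdot m(h')-h'\cdot m(h)$$
vanishes on $\cR$. Then $m(h)=h\cdot f$ for some $f\in SW[\Delta,N-1]^{Sp}$.
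\end{enumerate}
\end{prop}
\begin{proof} In (1), the image is $\cG$-stable and vanishes over $\gamma_0$ by Lemma \ref{lem:slice}. So it vanishes over a dense set of arcs.

In (2), $m$ extends to an $Sp$-equivariant $1$-cocycle $c$ on $\gq$, with $c(\gq_j)\subset SW[\Delta,N+j-1]$. Its restriction to $\gi$ is an $\gh$-map $\gi^{ab}\to SW$, which is zero by (1) and Lemma \ref{lem:ideal}. So $c$ is a cocycle on $\gh_+$, and we extend it by zero on $\gh_0$. By Lemma \ref{lem:slice}, $c(h)$ vanishes over $\gamma_0$ for $h\in\mathfrak k$.

Truncate arcs at an order which is large compared with $\Delta$, and let $\mathcal J$ be the resulting affine space. Polynomials in the Taylor coefficients of $\beta,b,c$, of $\Delta$-degree at most $\Delta$, form a $\cG$-equivariant vector bundle on $\mathcal J$. The cocycle integrates to the simply connected group $\cG$ and twists this bundle into an equivariant affine bundle.

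The stabilizer of the truncated arc $\gamma_0$ is connected, because its orbit is simply connected. Its Lie algebra is spanned by $\mathfrak k$ and by elements of high degree, on which $c$ is zero. So it fixes the origin of the fiber, and the affine bundle has an invariant section over the orbit. The complement of the orbit has codimension $2n$, so the section extends to $\mathcal J$. This means that $c(h)=h\cdot f$ for some $f\in SW$. We may take $f$ homogeneous, and it is $Sp$-invariant since $c(\gh_0)=0$.
\end{proof}

\section{Tensor bundles on Hilbert schemes}\label{sec:hilb}
Let $X$ be of $K3^{[n]}$ type with $n\geq2$, and let $\sigma$ be its symplectic form. An $Sp$-module $M$ defines a holomorphic vector bundle on $X$, which we also call $M$. The Atiyah class of $T_X=V$ is an element $\alpha\in H^1(X,\Sym^3V)$ \cite{Kap}. This section proves the following two statements.

\begin{thm}\label{thm:tensor} The space $H^1(X,V_\lambda)$ has dimension $21$ for $\lambda=(1)$, is spanned by $\alpha$ for $\lambda=(3)$, and has dimension $1$ for $\lambda=(1,1,1)$ and $n\geq3$. It is zero for all other $\lambda$.
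\end{thm}

Choose a basis $\phi_1,\dots,\phi_{21}$ of $H^1(X,V)$ and, if $n\geq3$, a generator $\phi'$ of $H^1(X,V_{(1,1,1)})$.

\begin{prop}\label{prop:products} Let $\kappa$, $\kappa_j$ and $\kappa'$ be $Sp$-maps from $\wedge^2\gh_1$, $\gh_1\otimes V$ and $\gh_1\otimes V_{(1,1,1)}$ to a module $M$. Suppose that
$$\kappa(\alpha\alpha)+\sum_j\kappa_j(\alpha\phi_j)+\kappa'(\alpha\phi')=0\quad\text{in }H^2(X,M).$$
Then $\kappa(\cR)=0$. Moreover, for every plane $W$, each $\kappa_j$ vanishes on $\Sym^3W\otimes W^\perp$ and $\kappa'$ vanishes on $\Sym^3W\otimes\Pi(\wedge^3W^\perp)$.
\end{prop}

Fix a hyperk\"ahler metric. For every complex structure in its twistor family, $\wedge^{0,i}\cong\wedge^iV$, and $\alpha$ is represented by the curvature, which is a real section of $\Sym^4V$. The Dolbeault Laplacian on $\wedge^iV\otimes M$ is independent of the complex structure \cite{V1}. Hence the groups $H^i(X,M)$, their products and the class $\alpha$ are constant along twistor lines. Any two manifolds of $K3^{[n]}$ type are joined by a chain of twistor lines \cite{V2}.

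We may therefore assume that $X=S^{[n]}$, where $S$ is a projective K3 surface containing two disjoint smooth rational curves $C$ and $C'$. We use algebraic sheaves and local cohomology, and compute with them in analytic Darboux charts. Let $E$ be the exceptional divisor of the Hilbert-Chow morphism, and let $U=X\setminus E$.

\subsection{Natural sections}
In this subsection $\gh$ refers to $\C^2$. Let $Q=\bigoplus_jQ_j$ be a graded $\gh$-module which is a union of finite-dimensional submodules. Through Darboux charts it defines a sheaf $Q$ on $S$, filtered by subsheaves $Q_{\geq j}$. An invariant vector defines a \emph{natural} section, that is, one which is killed by the Lie derivative $\cL_h$ along every local Hamiltonian vector field. The next lemma is a form of the Bochner argument of \cite{S2}.

\begin{lemma}\label{lem:natural} Every global section of $Q$ is natural. If a class in $H^1(S,Q_{\geq0})$ dies in $H^1(S,Q)$, then its image in $H^1(S,Q_0)$ is $\mu(\alpha_S)$, where $\mu:\gh_1\to Q_0$ is given by $\mu(h)=h\cdot s$ for some $s\in Q_{-1}^{SL_2}$.
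\end{lemma}
\begin{proof} The lowest component of a section is a holomorphic tensor. So it is parallel, and is given by a vector $s\in Q_j^{SL_2}$. The obstruction to lifting it one step is the image of $\alpha_S\neq0$ under $h\mapsto h\cdot s$, and this map is zero or split injective. Thus $\gh_1s=0$, and $s$ is invariant. Subtract it and repeat.

A class as in the second statement is the coboundary of a section of $Q/Q_{\geq0}$, which is natural. The components of this section in degrees below $-1$ are invariant in $Q$, and we take $s$ to be the remaining component.
\end{proof}

\subsection{Two points}
Let $n=2$. Write two points of $\C^2$ as $z_{1,2}=(x_{1,2},y_{1,2})=(u\pm\xi,v\pm\eta)$, and put $w=\xi^2$, $t=\eta/\xi$. Then $(u,v,w,t)$ are coordinates on $\Hilb^2(\C^2)$ centered at a point $o$. We have $E=\{w=0\}$, and the symplectic form is $du\wedge dv+\frac12dw\wedge dt$. A function $h(x,y)$ acts by $\dot x=h_y$, $\dot y=-h_x$, which gives the following vector fields.
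\begin{equation}\label{eq:fields}
\begin{array}{c|cccc}
h&\dot u&\dot v&\dot w&\dot t\\ \hline
xy&u&-v&2w&-2t\\
y^2&2v&0&4tw&-2t^2\\
x^3&0&-3(u^2+w)&0&-6u\\
xy^2&2(uv+tw)&-(v^2+t^2w)&4w(v+ut)&-2t(2v+ut)\\
y^3&3(v^2+t^2w)&0&12vtw&-6vt^2
\end{array}
\end{equation}
Away from $E$, the frame $dz_1,dz_2$ turns the vectors of a module $M$ into sections. There are two splittings
$$V=V_1\oplus V_2=\bra d\xi,d\eta\ket\oplus\bra du,dv\ket.$$
The involution $\iota$ exchanging the two points acts by $-1$ on $\bra d\xi,d\eta\ket$. The form $\Omega=\frac12(dx_1\wedge dy_1-dx_2\wedge dy_2)$ is natural, is odd under $\iota$, and satisfies
\begin{equation}\label{eq:Omega}\xi\,\Omega=\tfrac12dw\wedge(dv-t\,du)+w\,du\wedge dt.\end{equation}
The vectors of $V_{(a+m,m)}$ fixed by $SL(V_2)$ are $f(dz_1)\Omega^m$ with $f\in\Sym^a\C^2$. In particular, an invariant of $SL(V_1)\times SL(V_2)$ which is regular along $E$ is $Sp$-invariant.

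We apply Lemma \ref{lem:natural} to two sheaves. The first is the local cohomology $\cH^2_D(M)$ along the diagonal $D\subset S\times S$. The second is the sheaf $M(*E)/M$ of principal parts. We pull the latter back to the blow-up of $D$, push it forward to the first factor, and take $\iota$-invariants at the end. In both cases $Q$ is the space of translation invariant sections on the local model. It is graded by homogeneity, with $dz_1,dz_2$ in degree $0$, so that $w,dw,dt$ have degrees $2,1,-1$.

The following lemma is related to Rudakov's classification of singular vectors \cite{R}, but does not use it.

\begin{lemma}\label{lem:dist} Let $B\neq0$ be a natural $\iota$-invariant section of $\cH^2_D(M)$ which annihilates all sections of $M^*$ that are regular on $\Hilb^2(\C^2)$. Then $B=b\,\delta_D$, where $b\in M$ is not fixed by $SL(V_1)\times SL(V_2)$.
\end{lemma}
\begin{proof} We may assume that $M=V_\lambda$ and that $B$ is a combination of derivatives of $\delta_D$ of a fixed order $r$. Put $\nu=\lambda_1-\lambda_2$. With respect to the second splitting, $M$ is the multiplicity-free sum of the modules
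$$M_{a,c}=\Sym^a\bra d\xi,d\eta\ket\otimes\Sym^c\bra du,dv\ket$$
with $|a-c|\leq\nu\leq a+c\leq\lambda_1+\lambda_2$ and $a+c\equiv\nu \bmod 2$. The off-diagonal part of $\mathfrak{sp}_4=\mathfrak{so}_5$ maps $M_{a,c}$ to the modules $M_{a\pm1,c\pm1}$. By the Gelfand-Tsetlin formulas \cite{GT}, each of these four maps is nonzero whenever its target occurs.

Let $B_{a,c}$ be a nonzero component of $B$. Then $a\equiv r\bmod2$ by $\iota$-invariance. The forms $\xi d\xi$, $\eta d\xi$, $\xi d\eta$, $\eta d\eta$ are regular. So if $a\leq r$, all sections of $M_{a,c}$ with coefficients of degree $r$ in $\xi,\eta$ are regular. Therefore $a\geq r+2$.

Since $B_{a,c}$ is an $SL_2$-invariant in $\Sym^r\otimes\Sym^a\otimes\Sym^c$, we have $|a-c|\leq r$. In inhomogeneous coordinates it is a multiple of
$$\Theta=(\zeta_1-\zeta_2)^i(\zeta_1-\zeta_3)^{r-i}(\zeta_2-\zeta_3)^k,\qquad k=\tfrac12(a+c-r)\geq2,$$
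where $i=a-k$. The equation $\cL_{x^3}B=0$ at $u=0$ reads $\xi ZB=0$, where $Z\in\mathfrak{sp}_4$ corresponds to the quadratic form $\xi u$. Multiplication by $\xi$ acts as $\partial_{\zeta_1}$. Up to nonzero scalars, the components of $Z$ with targets $M_{a-1,c-1}$ and $M_{a-1,c+1}$ act as $\partial_{\zeta_2}\partial_{\zeta_3}$ and $\partial_{\zeta_2}$. If $r\geq1$, the top power of $\zeta_1$ shows that $\partial_{\zeta_1}\partial_{\zeta_2}\partial_{\zeta_3}\Theta\neq0$.

Suppose $r\geq1$. Take $a$ minimal, and let $c_-$ and $c_+$ be the least and greatest $c$ with $B_{a,c}\neq0$. The component of $\xi ZB$ in $M_{a-1,c_\pm\pm1}$ comes from $B_{a,c_\pm}$ alone. So neither of these two modules occurs in $M$, which means $c_\pm=\nu\pm a$. Then $2a=c_+-c_-\leq2r$, a contradiction.

Thus $r=0$. If $b$ is fixed by $SL(V_1)\times SL(V_2)$, then $\nu=0$ and $Zb=0$. For the minimal $a=c\geq2$, this contradicts $\partial_{\zeta_2}\partial_{\zeta_3}(\zeta_2-\zeta_3)^a\neq0$.
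\end{proof}

\begin{lemma}\label{lem:poles} Let $M=V_{(a+m,m)}$. The natural sections of $M(*E)/M$ are spanned by $d\log w$ if $M=V$, and by $\Omega^m$ if $a=0$ and $m>0$ is even. In all other cases there are none.
\end{lemma}
\begin{proof} Let $s$ be natural, with a pole of order $k\geq1$. Translations and $SL_2$ act transitively on $E$, so its leading coefficient is nonzero at $o$. By \eqref{eq:fields}, $y^2$ and $x^3$ act at $o$ as simple root vectors of $\mathfrak{sp}_4$. Hence this coefficient is a multiple of the highest weight vector $dw^a(dw\wedge dv)^m$, and $s$ is unique up to a scalar. Invariance under $xy$ gives $2k=2a+m$, so $m$ is even.

After scaling, $s$ differs from $s_0=(d\log w)^a\Omega^m$ by a pole of order less than $k$. Suppose that $a\geq1$ and $k\geq2$. The vector field of $h=xy^2$ vanishes to second order at $o$, and $\dot w/w$ vanishes there. So the coefficient of $w^{1-k}$ in $\cL_h(s-s_0)$ vanishes at $o$. But
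$$\cL_hs_0=4a\,d(v+ut)\,(d\log w)^{a-1}\Omega^m,$$
whose coefficient of $w^{1-k}$ is nonzero at $o$. This contradicts $\cL_hs=0$.
\end{proof}

For $f\in\Sym^a\C^2$, put $P(f)=\big(f(dz_1)+(-1)^mf(dz_2)\big)\Omega^m$. The same formula takes a class $\psi\in H^1(S,\Sym^aT_S)$ to a class $P(\psi)\in H^1(U,V_{(a+m,m)})$.

\begin{lemma}\label{lem:obstruction} Suppose that $a\geq1$, $a+m\geq2$, $\psi\neq0$, and that $P(\psi)$ extends to $S^{[2]}$. Then $(a,m)=(3,0)$ and $\psi\in\C\alpha_S$.
\end{lemma}
\begin{proof} The principal part of $P(\psi)$ lies in $H^1(S,Q_{\geq0})$ and dies in $H^1(S,Q)$. Its image in $H^1(S,Q_0)$ is induced by $P:\Sym^a\C^2\to Q_0$. This map is injective, since $P(x^a)$ has a pole of order at least $a+m-1$ in $\xi$. By Lemma \ref{lem:natural} and Schur's lemma, $a=3$ and $\psi\in\C\alpha_S$. Moreover, there is a principal part $s$ of degree $-1$, invariant under translations and $SL_2$, with
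\begin{equation}\label{eq:cobound}\cL_hs\equiv P(h)\quad\text{modulo regular sections, for all cubic }h.\end{equation}
We represent $s$ by a meromorphic section independent of $u,v$, and restrict \eqref{eq:cobound} to the axis $u=v=t=0$.

The vector field of $y^3$ vanishes to second order along the axis, so there $\cL_{y^3}s=0$. On the other hand,
$$P(y^3)=\big((dv+\xi dt)^3+(-1)^m(dv-\xi dt)^3\big)\Omega^m$$
has a pole if $m\geq2$.

It remains to exclude $m=1$. By homogeneity, $s$ has at most a double pole. Homogeneity and invariance under $xy$ place the coefficient of $w^{-2}$ in a one-dimensional weight space of $V_{(4,1)}$. Thus on the axis
$$s=\epsilon\,w^{-2}\,dw^2dv\,(dw\wedge dv)+O(w^{-1})$$
for a constant $\epsilon$. For $h=x^3$, the coefficients of $w^{-2}dw^3(dw\wedge dv)$ in \eqref{eq:cobound} give $-3\epsilon=\frac18$. On the axis, $\cL_{xy^2}$ acts by $dw\mapsto4w\,dv$, $du\mapsto2w\,dt$ and $dv,dt\mapsto0$. So for $h=xy^2$, the coefficients of $w^{-1}dw\,dv^2(dw\wedge dv)$ give $8\epsilon=\frac12$. These two equations are incompatible.
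\end{proof}

\subsection{Proof of Theorem \ref{thm:tensor}}
By \cite{GS}, $h^{k,1}(X)$ is $21$ for $k=1$, is $22$ for odd $k$ with $3\leq k\leq n$, and is $0$ for even $k$. This settles the case $\lambda_1\leq1$. Let $M=V_\lambda$ with $\lambda\neq(1)$, and let $\phi\in H^1(X,M)$. Write $V=V_1\oplus\dots\oplus V_n$, $V_{ij}=V_i\oplus V_j$ and $K=\prod_iSL(V_i)$. We will use the following observation twice.
\begin{enumerate}
\item[$(*)$] Suppose that a nonzero vector of $V_\lambda$ lies in a sum of $Sp(V_0)$-modules with first row at most $r$, where $V_0\subset V$ is symplectic. If it is fixed by a subgroup $H$ with $H\cdot V_0$ dense in $V$, then $\lambda_1\leq r$.
\end{enumerate}
Indeed, the $(r+1)$st power of $\ell^2\in\gh_0$ kills this vector for $\ell\in V_0$, and hence for all $\ell\in V$. The vectors with this property form a submodule.

\smallskip
\emph{Step 1: the pullback of $\phi|_U$ extends to $S^n$.} The obstruction consists of sections $B_{ij}$ of $\cH^2_{D_{ij}}(M)$ on the diagonals $D_{ij}$, whose images in $H^2(S^n,M)$ sum to zero. By the K\"unneth formula and Lemma \ref{lem:natural}, $B_{12}$ is a natural section with values in the $Sp(V_{12})$-module of invariants of $\prod_{k\geq3}SL(V_k)$. It annihilates regular sections, because $\phi$ is defined along $E$ and the first direct image of $\cO$ under the Hilbert-Chow morphism vanishes. By Lemma \ref{lem:dist}, $B_{12}=b\,\delta_{D_{12}}$.

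For $a>0$, consider the component of $b$ of $K$-type $\Sym^aV_1\otimes\Sym^aV_2$. No other diagonal contributes to this type. Its image in $H^2(S^n,M)$ is this component times the class of the identity of $H^*(S,\Sym^aT_S)$. The latter space is nonzero, since its Euler characteristic is $2(a+1)-24\binom{a+2}{3}$. So these components vanish and $b\in M^K$. Then $b=0$ by Lemma \ref{lem:dist}.

Thus $\phi|_U=\psi_1+\dots+\psi_n$, where $\psi_i$ is a class on the $i$th factor with values in the invariants of $\prod_{k\neq i}SL(V_k)$, and $S_n$ permutes the $\psi_i$.

\smallskip
\emph{Step 2: after subtracting a multiple of $\alpha$ if $\lambda=(3)$, we have $\phi|_U=0$.} For $n=2$, this follows from Lemma \ref{lem:obstruction} and $H^1(S,\cO)=0$. If moreover $\phi|_U=0$, then $\phi$ is the coboundary of a principal part. By Lemmas \ref{lem:natural} and \ref{lem:poles}, this is the principal part of a section over $U$, so $\phi=0$. This proves the theorem for $n=2$.

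Let $n\geq3$ and $Y=S^{[2]}\times S^{n-2}$. The open subset of $Y$ where the supports are disjoint is \'etale over $X$, and its complement has pure codimension two. The obstruction to extending the pullback of $\phi$ to $Y$ is detected at the generic points of this complement, and there it vanishes by Step 1.

Apply the K\"unneth formula on $Y$. For $k\geq3$, it shows that $\psi_k$ has $Sp(V_{12})$-invariant values. By symmetry, $\psi_1$ has values in $M^{Sp(V_1^\perp)}$. This space is $\Sym^aV_1$ with $a=\lambda_1-\lambda_2$ if $\lambda$ has at most two rows, and is zero otherwise. Also, $\psi_1+\psi_2$ extends to $S^{[2]}$. If $\psi_1\neq0$, the case $n=2$ shows that $a\in\{1,3\}$ and that $M^{Sp(V_1^\perp)}$ has $Sp(V_{12})$-type $(a)$. By $(*)$, $\lambda_1\leq a$. So $\lambda=(3)$, and $\psi_1\in\C\alpha_S$ as required.

\smallskip
We may now assume that $n\geq3$ and that $\phi$ is the coboundary of a section $s$ of $M(*E)/M$. Pull $s$ back to $Y$, where it extends by Hartogs' theorem. By the K\"unneth formula and Lemmas \ref{lem:natural} and \ref{lem:poles}, along the branch $z_1=z_2$ of $E$ we have
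$$s=t_{12}+f(d\log w).$$
Here $t_{12}\in M^K$ has no $Sp(V_{12})$-invariant component, and $f:V_{12}\to M$ is equivariant under $Sp(V_{12})\times\prod_{k\geq3}SL(V_k)$. The action of $-1\in Sp$ shows that $f=0$ if $|\lambda|$ is even, and $t_{12}=0$ if $|\lambda|$ is odd.

\smallskip
\emph{Step 3: if $|\lambda|$ is even, then $\phi=0$.} It suffices to find an $S_n$-invariant vector $t_0\in M^K$ such that $t_0-t_{12}$ is fixed by $Sp(V_{12})$. Then $s$ is the principal part of the section $t_0$ over $U$.

Let $\gp$ be the space of $\omega$-self-adjoint endomorphisms of $V$. A general element splits $V$ into $n$ eigenplanes. So, near any element with exactly two coincident eigenvalues, $t_{12}$ defines a meromorphic map to $M$ with poles on the discriminant. Let $s'$ be its principal part. It is $Sp$-equivariant and homogeneous of degree zero.

Let $\gp_{\rm reg}$ be the set of $A\in\gp$ for which $V$ is a free $\C[A]$-module of rank two. Its complement has codimension $5$, and its elements with a given characteristic polynomial form one orbit \cite{KR}. We claim that $s'$ is a principal part on all of $\gp_{\rm reg}$.

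Let $\Sigma\subset\Hilb^n(\C^2)$ be the affine space of subschemes of the $x$-axis. At $\zeta\in\Sigma$, the tangent space $\Hom(I_\zeta,\cO_\zeta)$ of the Hilbert scheme is free of rank two over $\cO_\zeta$. Multiplication by $x$ is self-adjoint, and its characteristic polynomial is the square of the equation of $\zeta$. This gives a smooth surjection from the frame bundle over $\Sigma$ to $\gp_{\rm reg}$, which pulls $s'$ back to $s$. The claim follows near the nilpotent elements, and then everywhere by homogeneity.

Since $H^1(\gp_{\rm reg},\cO)=0$, there is a rational map $\Phi:\gp\to M$ with principal part $s'$ and no other poles. We may take it equivariant and of degree zero. Restrict it to the space $\mathfrak a$ of endomorphisms which are scalar on each $V_i$. Near a general point of the wall of $\mathfrak a$ where the first two scalars agree, $\Phi-t_{12}$ is regular on $\gp_{\rm reg}$, and hence on $\gp$. So $\Phi|_{\mathfrak a}$ has no poles, and it is a constant $t_0\in M^K$, invariant under $S_n$. Finally, $t_0-t_{12}$ is the value of $\Phi-t_{12}$ at a point of the wall, so it is fixed by $Sp(V_{12})$.

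\smallskip
\emph{Step 4: if $|\lambda|$ is odd and $f\neq0$, then $\lambda_1=1$.} First, the values of $f$ are fixed by $Sp(V_{12}^\perp)$. For $n=3$ there is nothing to prove. For $n\geq4$, work near a subscheme with double points $z_1=z_2$ and $z_3=z_4$. The components of $f$ have $Sp(V_{34})$-types $(m,m)$, while the principal part of $s$ along $z_3=z_4$ has type $(1)$. So these components are regular along $z_3=z_4$, and $m=0$.

By $(*)$, it now suffices to show that the components of $f$ under $Sp(V_{12}\oplus V_3)$ have first row $1$. Working near a triple point, we may assume that $n=3$. By the branching rule \cite{Le}, $f$ is then unique up to a scalar. With $\Omega_3=\Pi(dx_3\wedge dy_3)$ and $m\geq0$, it is one of
\begin{align*}
f(\theta)&=\theta\,\Omega_3^m, &\lambda&=(m+1,m),\\
f(\theta)&=\Pi(\theta\wedge dx_3\wedge dy_3)\,\Omega_3^m, &\lambda&=(m+1,m+1,1).
\end{align*}
Use the chart of ideals $(x^3+e_1x^2+e_2x+e_3,\ y-a_0-a_1x-a_2x^2)$. The locus $a_0=a_1=a_2=e_1=0$ in $E$ is a cuspidal curve, with roots $-\tau,-\tau,2\tau$ and coordinate ring $\C[\tau^2,\tau^3]$. The product of $s$ with the discriminant is regular on $E$. On this curve it is a nonzero multiple of $\tau^4f(dw)$. So the expansion of $\tau^4f(dw)$ has no negative powers and no linear term.

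Put $\pi(x)=x^2de_1+x\,de_2+de_3$ and $\rho(x)=da_0+x\,da_1+x^2da_2$. Up to nonzero constants, on the curve we have
$$dw=\tau^{-1}\pi(-\tau),\qquad dx_3\wedge dy_3=\tau^{-2}\pi(2\tau)\wedge\rho(2\tau).$$
Modulo $\tau^2$, the symplectic form is a constant multiple of $de_1\wedge da_0+de_2\wedge da_1+de_3\wedge da_2$. Therefore
$$\Omega_3=\tau^{-2}(B_0+\tau B_1+\cdots),\qquad \Pi(dw\wedge dx_3\wedge dy_3)=\tau^{-2}(A_0+\tau A_1+\cdots),$$
where $B_0=de_3\wedge da_0$, $B_1=2(de_2\wedge da_0+de_3\wedge da_1)$, and $A_0$ is a nonzero multiple of $de_3\wedge de_2\wedge da_0$.

In the first case, $\tau^4f(dw)$ has order exactly $3-2m$, so $m=0$. In the second case it has order exactly $2-2m$, so $m\leq1$. For $m=1$ its linear term is $A_0B_1+A_1B_0$. This is nonzero, because the prime $B_0$ divides neither $A_0$ nor $B_1$. Hence $m=0$, and the theorem is proved. \qed

\smallskip
For $\lambda=(1,1,1)$, the proof shows that $\phi'$ is the coboundary of $f(d\log w)$, with $f(\theta)$ a nonzero multiple of $\Pi(\theta\wedge\omega|_{V_{12}})$. So near subschemes whose only multiple point is $z_1=z_2$, the class $\phi'$ is a nonzero multiple of $f([E])$, where $[E]\in H^1(S^{[2]},\Omega^1)$.

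\subsection{Proof of Proposition \ref{prop:products}}
We may assume that $M$ is irreducible. Besides \eqref{eq:R}, we have
\begin{align*}
\gh_1\otimes V&=V_{(4)}\oplus V_{(3,1)}\oplus V_{(2)},\\
\gh_1\otimes V_{(1,1,1)}&=V_{(4,1,1)}\oplus V_{(3,1,1,1)}\oplus V_{(3,1)}\oplus V_{(2,1,1)},
\end{align*}
where partitions with more than $n$ rows are omitted. The $V_{(4)}$-component of $\alpha\alpha$ is zero, by the Jacobi identity for the Atiyah class \cite{Kap}. So $\kappa(\alpha\alpha)=0$ separately.

We check that the four components of $\alpha\alpha$ in $\cR$ are nonzero. The double contraction of $\alpha\alpha$ is a nonzero multiple of $c_2(X)\in H^2(X,\Omega^2)$. Its trace is nonzero, since $\int c_2\,(\sigma\bar\sigma)^{n-1}$ is proportional to the squared norm of the curvature \cite{HS}. Its primitive part is nonzero, since $c_2$ has type $(2,2)$ throughout a twistor family and $\sigma\bar\sigma$ does not.

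Next, restrict to the surface $C\times C'\subset U$, with the other points fixed. The restriction $\alpha_C\in H^1(C,\Sym^3T_S)$ of $\alpha_S$ is nonzero, because $T_S|_C=\cO(2)\oplus\cO(-2)$ has no holomorphic connection. So $\alpha\alpha$ restricts to $2\alpha_C\alpha_{C'}\neq0$. The irreducible $K$-module $\Sym^3V_1\wedge\Sym^3V_2$ projects nontrivially to $V_{(5,1)}$ and to $V_{(3,3)}$. Hence these components are nonzero too, and $\kappa(\cR)=0$.

The projection to $V_{(2)}$ vanishes on $\Sym^3W\otimes W^\perp$, so for the $\kappa_j$ we need only consider $M=V_{(4)}$ and $M=V_{(3,1)}$. Pair classes in $H^2(X,M)$ by contraction and integration against $\sigma^n\bar\sigma^{n-2}$. For $\phi\in H^1(X,V)$, the contraction $\alpha_{abc}\phi^c$ vanishes by functoriality of the Atiyah class. The projector of $\gh_1\otimes V$ onto $M$ is a nonzero multiple of the identity, plus terms which exchange or contract an index. These extra terms therefore do not contribute to the pairing of the $M$-components of $\alpha\phi_j$ and $\alpha\phi_k$. The full contraction of $\alpha\alpha$ is a nonzero multiple of $\bar\sigma$, so this pairing is a nonzero multiple of the nondegenerate form $\int\bra\phi_j,\phi_k\ket\sigma^n\bar\sigma^{n-1}$.

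The $V_{(3,1)}$-components of $\alpha\phi'$ and $\alpha\phi$ are orthogonal. Indeed, the only common summand of $\wedge^2\gh_1$ and $V_{(1,1,1)}\otimes V$ is $V_{(1,1)}$. So their pairing is a multiple of
$$\int c_2^0\wedge\Lambda_\sigma(\phi'\wedge\phi)\wedge(\sigma\bar\sigma)^{n-2},$$
where $c_2^0$ is the $\sigma$-primitive part of $c_2$ and $\Lambda_\sigma$ is contraction with $\sigma$. The Lie algebra $\mathfrak{so}(H^{1,1})$ acts on $H^*(X,\C)$ by derivations which preserve the Hodge types, kill $\sigma,\bar\sigma,c_2$ and commute with $\Lambda_\sigma$ \cite{LL,V2}. It acts trivially on the line $\C\phi'$. So the integral is an invariant linear form in $\phi\in H^{1,1}$, and is zero.

It follows that $\kappa_j=0$ for these two modules $M$, and that $\kappa'(\alpha\phi')=0$ for every $M$. Restrict this equation to $\mathbb P^1\times C$, where $\mathbb P^1$ is a fiber of $E\subset S^{[2]}$ over a point outside $C$. The class $\alpha\phi'$ restricts to a nonzero multiple of $\alpha_C\,f([E]|_{\mathbb P^1})$, and $[E]|_{\mathbb P^1}\neq0$. Hence $\kappa'$ vanishes on the irreducible module $\Sym^3V_3\otimes f(V_{12})$, which is $\Sym^3V_3\otimes\Pi(\wedge^3V_{12})$. The translates of $\wedge^3V_{12}$ under $Sp(V_3^\perp)$ span $\wedge^3V_3^\perp$, and this finishes the proof. \qed

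\section{Chiral de Rham complex}\label{sec:cdr}
Let $X$ be any manifold of $K3^{[n]}$ type with $n\geq2$.

\subsection{The spectral sequence}
In a Darboux chart, $\Och=\cO\otimes\cW_+$. The subsheaves $\mathsf F^N$ spanned by the elements of $N$-degree at least $N$ are independent of the chart. They form a filtration which is finite in each weight, and the associated graded sheaf is the bundle $\cW_+$ \cite{S1}. We get a spectral sequence of $\cA$-modules
$$\sE_1^i=H^i(X,\cW_+)\ \Longrightarrow\ H^i(X,\Och),$$
in which $d_r:\sE_r^i\to\sE_r^{i+1}$ raises $N$ by $r$. Fix a hyperk\"ahler metric. Then $\sE_1$ is a space of harmonic forms, and it is a unitary $\cA$-module \cite{S1}.

\begin{lemma}\label{lem:d1} Up to a nonzero constant, $d_1$ is the cup product with $\alpha$, followed by the map $h\otimes a\mapsto F(h)a$.
\end{lemma}
\begin{proof} A vector field $\sum_iP_i\partial_i$ acts on $\Och$ by the residue of
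$$\sum_iP_i(\gamma)\beta_i+\sum_{i,j}\partial_jP_i(\gamma)c^jb_i,$$
see \cite{MSV,LS}. Take a Hamiltonian vector field, and expand in powers of $\tilde\gamma$. The terms of $N$-degree zero give the Lie derivative on the bundle $\cW_+$. The mode $\beta_{(0)}$ does not occur in $N$-degree one, because $\tilde\gamma$ has no constant mode. The terms of $N$-degree one are $F(h)$, where $h$ is the cubic Taylor term of the Hamiltonian at the given point.

Thus $\mathsf F^N/\mathsf F^{N+2}$ is a vector bundle, on which the $2$-jets of changes of Darboux coordinates act through $F$. The cocycle formed by these $2$-jets represents $\alpha$ \cite{Kap}.
\end{proof}

The next argument is the one used for polarized Hodge-Lefschetz modules by Saito and by Guill\'en and Navarro Aznar \cite{GN}.

\begin{lemma}\label{lem:symmetry} The module $\sE_2$ is unitary and carries an action of the outer $SL_2$. Multiplication by $\bar\sigma^{n-i}$ is an isomorphism $\sE_2^i\cong\sE_2^{2n-i}$ for $i\leq n$.
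\end{lemma}
\begin{proof} Multiplication by $\bar\sigma$ and its adjoint generate a second $SL_2$ acting on $(0,*)$-forms, and it commutes with the Laplacian \cite{V1}. So $SL_2\times SL_2$ acts on each finite-dimensional space $\sE_1[\Delta]$. By Lemmas \ref{lem:F} and \ref{lem:d1}, $d_1$ commutes with both raising operators and has weights $(1,1)$. Hence it is a highest weight vector of a copy of $\C^2\otimes\C^2$ in $\End\sE_1[\Delta]$, or is zero.

The operator $d_1$ is the harmonic projection of a pointwise operator, namely the curvature tensor contracted with exterior multiplication and with $F$. The Weyl element of the second $SL_2$ conjugates exterior multiplication into its adjoint, up to $\ell\mapsto\bar\ell$ and an overall sign. By Lemma \ref{lem:F}, $\mathsf w$ does the same for $F$. Since the curvature is real, $d_1^*$ is a lowest weight vector of the same copy of $\C^2\otimes\C^2$.

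The anticommutator is an equivariant map on
$$\Sym^2(\C^2\otimes\C^2)=(\C^3\otimes\C^3)\oplus\C.$$
It kills the first summand because $d_1^2=0$. So $\{d_1,d_1^*\}$ commutes with $SL_2\times SL_2$. It also commutes with $\cA$, and its kernel is $\sE_2$.
\end{proof}

\begin{prop}\label{prop:massless} The modules $\sE_2^0$ and $\sE_2^1$ contain no massive primary vectors.
\end{prop}
\begin{proof} The primary vectors with given $\Delta$ and $J$ form a module over the outer $SL_2$. So if there is a massive one, there is one with $N\geq0$. By Lemma \ref{lem:extremal}, it suffices to show that $\sE_2^0$ and $\sE_2^1$ vanish at extremal $(\Delta,N)$.

An element of $\sE_2^0$ is a vector of $\cW_+^{Sp}$ killed by all $F(h)$. By \eqref{eq:leading}, its leading term is $\gh$-invariant. It is therefore zero, by Proposition \ref{prop:arc}(1).

By Theorem \ref{thm:tensor}, an element of $\sE_1^1[\Delta,N]$ has the form
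$$m(\alpha)+\sum_jm_j(\phi_j)+m'(\phi'),$$
where $m,m_j,m'$ are $Sp$-maps from $\gh_1$, $V$, $V_{(1,1,1)}$ to $\cW_+[\Delta,N]$. Suppose that it is closed. Take the components of these maps in the highest degree that occurs, for the grading used in \eqref{eq:leading}. By Lemma \ref{lem:d1}, the hypothesis of Proposition \ref{prop:products} holds for these components, with
$$\kappa(h\wedge h')=\tfrac12\big(h\cdot m(h')-h'\cdot m(h)\big),$$
$\kappa_j(h\otimes v)=h\cdot m_j(v)$ and $\kappa'(h\otimes v)=h\cdot m'(v)$.

So the top components of $m_j$ and $m'$ satisfy \eqref{eq:local}. They vanish, by Lemma \ref{lem:local} and Proposition \ref{prop:arc}(1). By Proposition \ref{prop:arc}(2), the top component of $m$ is $h\mapsto h\cdot f$ with $f\in SW^{Sp}$. Subtracting a multiple of $d_1f$ lowers the degree, and by induction the element is exact.
\end{proof}

\subsection{The cohomology}
The proof of the first isomorphism below, which is known from \cite{S2,LS}, does not use Section \ref{sec:hilb}.

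\begin{thm}\label{thm:main} Let $X$ be a manifold of $K3^{[n]}$ type with $n\geq2$. As $\cA$-modules,
\begin{align*}
H^0(X,\Och)\cong H^{2n}(X,\Och)&\cong\cM_0,\\
H^1(X,\Och)\cong H^{2n-1}(X,\Och)&\cong\begin{cases}\cM_1^{\oplus21},&n=2,\\ \cM_1^{\oplus21}\oplus\cM_3,&n\geq3.\end{cases}
\end{align*}
\end{thm}
\begin{proof} The weight zero part of $\sE_1^i$ is $\bigoplus_kH^i(X,\Omega^k_X)$. It has $N=0$, so all differentials vanish on it. A class of weight zero is primary exactly when it is $\sigma$-primitive. Hence $\cM_k$ occurs in $\sE_2^i$ with multiplicity $\dim H^i(X,V_{(1^k)})$.

Let $i\in\{0,1,2n-1,2n\}$. By Proposition \ref{prop:massless} and Lemma \ref{lem:symmetry}, $\sE_2^i$ is the direct sum in the statement. The differentials leaving it vanish, since it is generated in weight zero. The differentials entering it vanish, since each of its nonzero submodules meets weight zero. So $\sE_\infty^i=\sE_2^i$. It follows that $H^i(X,\Och)$ has the stated graded dimension, and is generated by its weight zero part.

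On this part, the weight-preserving modes of the currents act as the Lefschetz operators of $\sigma$. Those of $G^\pm$ act by zero. Those of the other two supercurrents act as $\partial$ and $[\Lambda_\sigma,\partial]$, which vanish by Hodge theory. Thus the weight zero part is the same as that of the stated sum of irreducible modules, and $H^i(X,\Och)$ maps onto this sum. The two have the same graded dimension, so the map is an isomorphism.
\end{proof}

Now let $n=2$, and put $\ch M=y^{-2}\operatorname{tr}_M(-y)^Jq^{\Delta-J/2}$. The characters of the modules $\cM_k$ are given in \cite{ET}. Let $\phi_{0,1}=y+10+y^{-1}+O(q)$ and $\phi_{-2,1}=y-2+y^{-1}+O(q)$ be the standard weak Jacobi forms, and let $E_4$ be the Eisenstein series of weight four.

\begin{thm}\label{thm:four} Let $X$ be a manifold of $K3^{[2]}$ type. Then
$$H^0(X,\Och)\cong H^4(X,\Och)\cong\cM_0,\qquad H^1(X,\Och)\cong H^3(X,\Och)\cong\cM_1^{\oplus21}.$$
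The associated graded module of $H^2(X,\Och)$ is the direct sum of $\cM_0\oplus\cM_2^{\oplus231}$ and massive modules, and
$$\ch H^2(X,\Och)=\tfrac94\phi_{0,1}^2+\tfrac34E_4\phi_{-2,1}^2-2\ch\cM_0+42\ch\cM_1.$$
Consequently the chiral Hodge-elliptic genus $\sum_i(-u)^{i-2}\ch H^i(X,\Och)$ equals
$$\tfrac94\phi_{0,1}^2+\tfrac34E_4\phi_{-2,1}^2+(u-u^{-1})^2\ch\cM_0-21(u-2+u^{-1})\ch\cM_1.$$
\end{thm}
\begin{proof} The first statement is Theorem \ref{thm:main}. Its proof shows that the spectral sequence degenerates at $\sE_2$. So the associated graded module of $H^2$ is the unitary module $\sE_2^2$. Its massless multiplicities come from $h^{0,2}=1$, $h^{1,2}=0$ and $h^{2,2}=232$.

The alternating sum of the characters is the elliptic genus, which is a weak Jacobi form of weight $0$ and index $2$ \cite{BL}. The space of such forms is spanned by $\phi_{0,1}^2$ and $E_4\phi_{-2,1}^2$. The $q^0$-term of the elliptic genus is $3y^2+42y+234+42y^{-1}+3y^{-2}$, so the coefficients are $\frac94$ and $\frac34$. Both formulas follow.
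\end{proof}

\end{document}
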